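# Beyond the seven-term identity: the q-exponential has no finite basis of identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Volkov proved a seven-term identity for the $q$-exponential and asked whether it is all one needs to know about this function. We prove that no finite list of identities with monomial arguments suffices. For every $g\ge1$, an explicit identity in $3g-1$ Weyl pairs does not follow from the set of all identities in fewer Weyl pairs, even with arbitrary auxiliary variables. We also settle the question for Volkov's chain. His relations are complete, up to one central element, on two sites. On three or more sites the group of $q$-exponentials is not finitely presented.

## 1. Introduction

Let $s(x)=\prod_{n\ge0}(1-xq^{2n+1})$ and $uv=q^2vu$. From the pentagon identity $s(v)s(u)=s(u)s(-qvu)s(v)$ of [FV, FK], Volkov [V] derived
$$s(v)s(u^{-1})s(u)s(v)=s(u^{-1})s(v)s(u).\tag{1}$$
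He then took a chain $w_1,\dots,w_N$ with $w_nw_{n+1}=q^2w_{n+1}w_n$, all other pairs commuting, and put $s_n^\pm=s(w_n^{\pm1})$. His group $G_N$ has generators $s_n^\pm$. Its relations are the instances of (1) at adjacent sites and commutativity of all other pairs. He proved that the elements $b_n=s_n^+s_n^-$ satisfy the braid relations. He called it "the crucial question" whether (1) "is all we really want to know about the $q$-exponent". We answer two precise forms of this question.

### Definitions

A *lattice* is a free abelian group $\Lambda$ of finite rank with an integral alternating form $\langle\ ,\ \rangle$. Its quantum torus over $\mathbb C(q)$ has basis $Y_\lambda$, with $Y_\alpha Y_\beta=q^{\langle\alpha,\beta\rangle}Y_{\alpha+\beta}$. A *monomial* is an element $a=cY_\alpha$ with $c\in\mathbb C(q)^*$ and *exponent* $\alpha\neq0$. Put $E(a)=s(-a)$ and $E(\alpha)=E(Y_\alpha)$.

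Since $E(a)=(1+qa)E(q^2a)$, conjugation by $E(a)$ is an automorphism of the skew field of fractions:
$$Y_\lambda\longmapsto Y_\lambda\,E(q^{2\langle\alpha,\lambda\rangle}a)/E(a).\tag{2}$$

- A *word* is an element of the free group on the symbols $E(a)$.
- An *identity* is a word that acts trivially under (2).
- The *rank* of a word is half the rank of the form on the span of its exponents. It counts Weyl pairs and ignores commuting parameters.
- A word *follows from* a set of words if it lies in their normal closure.

An equality of products of $E$'s as formal power series gives an identity over every lattice containing its exponents. Commutation relations have rank $0$. The pentagon, seven-term and braid identities have rank $1$. Throughout, arguments are monomials and derivations are finite.

### Previous results

Keller [K1] attached identities to loops in the exchange graphs of cluster algebras. In finite type these reduce to pentagons and commutations [KY]. Nakanishi [N] reduces classical cluster dilogarithm identities to the pentagon using possibly infinitely many steps.

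In the negative direction, Fomin, Shapiro and Thurston [FST, Remark 9.19] found loops, for closed surfaces with two punctures, that are not products of squares and pentagons. Kim and Yamazaki [KY] wrote out such loops of length $40g-8$. They are cited in [K2, §3.1] as identities that are not consequences of the pentagon. What is proved there concerns squares and pentagons inside one fixed exchange graph. It does not cover other monomial arguments, auxiliary variables, or the use of further identities.

For one classical Weyl pair, Blanc [B] proved a finite presentation conjectured by Usnich [U].

### New results

Fix $g\ge1$ and put $h=2g$, $m=4g$, $d=h-1$. Let $\Lambda_g$ have basis $x_i$ ($i\in\mathbb Z/m$) and $y_i$ ($i\in\mathbb Z/h$), with
$$\langle x_i,x_{i+1}\rangle=\langle x_{i+1},y_i\rangle=\langle y_i,x_i\rangle=1\qquad(i\in\mathbb Z/m).\tag{3}$$
All other pairings, apart from those forced by antisymmetry, are zero. Put $u_i=x_i+x_{i+h}$. For a sequence $(v_i)$ define
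$$\mathbf U(v_i)=E(v_0)E(v_0+v_1)\cdots E(v_0+\dots+v_{m-2})\cdot E(v_{m-1})E(v_{m-2})\cdots E(v_1),$$
$$\mathbf D(v_i)=E(v_1)\cdots E(v_h).$$
The *octagon identity* is
$$\begin{aligned}&\mathbf D(y_i)\,\mathbf U(x_{d(i+1)}+y_{-i-1})\,\mathbf D(y_i+u_i)\,\mathbf U(x_i)\\&\qquad=\mathbf U(x_{i+1})\,\mathbf D(y_i+u_{i+1})\,\mathbf U(x_{di}+y_{-i-1})\,\mathbf D(y_i).\end{aligned}\tag{4}$$
It is a closed form of the identity attached to a loop of the kind found in [FST, KY], and its validity follows from Keller's theorem. What is new is its independence. Let $\Omega_g$ be the word (left side)$^{-1}$(right side).

**Theorem A.** *Let $\Lambda\supset\Lambda_g$ be any lattice with nondegenerate form and with $\Lambda/\Lambda_g$ torsion-free. Then $\Omega_g$ is an identity of rank $3g-1$. No nonzero power of $\Omega_g$ follows from the set of all identities over $\Lambda$ of rank less than $3g-1$.*

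Any lattice $L$ embeds in a nondegenerate lattice $L\oplus L^*$, so arbitrary auxiliary variables are allowed. Substituting monomials with the same commutation relations into an identity does not raise its rank. This gives:

**Corollary.** *There is no $r$ such that all identities follow from those of rank at most $r$. In particular, no finite list of identities, together with all its monomial substitution instances, is a complete set of relations for the $q$-exponential.*

For Volkov's chain take $\Lambda=\mathbb Z^N$, with basis $\gamma_n$, $\langle\gamma_n,\gamma_{n+1}\rangle=1$ and $w_n=-Y_{\gamma_n}$. Then $s_n^\pm=E(\pm\gamma_n)$. Let $\mathcal G_N$ be the group of automorphisms (2) that these elements generate. It is a quotient of $G_N$.

**Theorem B.**

*(a) The kernel of $G_2\to\mathcal G_2$ is generated by the central element $(b_1b_2b_1)^4$.*

*(b) For $N\ge3$, the group $\mathcal G_N$ is not finitely presented. The commutators*
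$$R_k=\big[\,s_2^+,\ (b_3b_1^{-1})^k\,s_2^+\,(b_3b_1^{-1})^{-k}\big],\qquad k\ge1,$$
*are identities, and only finitely many of them follow from any finite set of identities in the $s_n^\pm$. In particular, all but finitely many are nontrivial in $G_N$.*

Part (a) is deduced from Blanc's theorem. The proof of (b) also shows that the analogue of the Usnich–Blanc group is not finitely presented in any dimension $2n\ge4$.

To prove Theorem A, we show that every identity gives a closed sequence of mutations of one infinite quiver. We then attach a winding number to such sequences. The infinite quiver is inspired by the two-dimensional constructions in [U, KW] and by the description of mutations through blow-ups in [GHK].

We write $[t]_+=\max(t,0)$.

## 2. The classical limit

Let $\mathbb C(\Lambda)$ be the fraction field of the commutative group ring $\mathbb C[\Lambda]$, with basis $z^\lambda$. For $a=cz^\alpha$ with $c\in\mathbb C^*$ and $\alpha\ne0$, define the automorphism
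$$S_a(z^\lambda)=z^\lambda(1+a)^{\langle\lambda,\alpha\rangle}.$$
Write $S_\alpha$ when $c=1$.

**Lemma 1.** *To any finite set of monomials $a=cY_\alpha$ one can assign classical monomials $\bar a=\bar cz^\alpha$, with $\bar c=1$ when $c=1$, so that every identity in these $E(a)$ becomes a relation among the $S_{\bar a}$.*

*Proof.* Choose a root of unity $\zeta$, of odd order $\ell$, at which all the coefficients $c$ are finite and nonzero. Let $A$ be the quantum torus over $\mathbb C[q]_{(q-\zeta)}$. Since $A/(q-\zeta)$ is a domain, the $(q-\zeta)$-adic order extends to a valuation of the skew field.

The map (2) is an automorphism of the ring obtained from $A$ by inverting all $1+q^{2k+1}a$, $k\in\mathbb Z$. On this ring the valuation is still the $(q-\zeta)$-adic order. So (2) preserves the valuation and acts on the residue skew field.

There the elements $z^\lambda:=Y_{\ell\lambda}$ generate a copy of $\mathbb C(\Lambda)$. Since $\prod_{k=0}^{\ell-1}(1+\zeta^{2k+1}a)=1+a^\ell$, the induced map on this copy is $S_{\bar a}$, with $\bar c=c(\zeta)^\ell$. ∎

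## 3. The octagon identity

Given a basis $(\beta_i)$ of a lattice, the *move at $\beta_k$* is
$$\beta_k\mapsto-\beta_k,\qquad\beta_i\mapsto\beta_i+[\langle\beta_i,\beta_k\rangle]_+\beta_k\quad(i\ne k).$$
A sequence of moves at vectors $\eta_1,\dots,\eta_l$ is *maximal green* if each $\eta_t$ is a nonnegative combination of the initial basis and the final basis is, as a set, the negative of the initial one.

**Keller's theorem** ([K1]; see [K2, §3.1]). *The formal series $E(\eta_l)\cdots E(\eta_1)$ is the same for all maximal green sequences.*

Keller's series is our $E^{-1}$, and his $q^{1/2}$ is our $q$.

Call a basis $(x_i;y_i)$ of $\Lambda_g$ *standard* if it satisfies (3). Put $p_r=x_0+\dots+x_r$. Note that $d^2\equiv1\pmod m$ and $d\equiv-1\pmod h$.

**Lemma 2.** *Start from a standard basis.*

*(U) The moves at $x_1,\dots,x_{m-1},p_{m-2},\dots,p_0$ can be made in this order. They give the standard basis $(-x_{i-1};\ y_i+u_i)$.*

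*(D) The moves at all the $y_i$, in any order, give the standard basis $(x_{di}+y_{-i-1};\ -y_{-i-1})$.*

*Proof.* (U) The first $m-1$ moves turn $x_0$ into $p_{m-2}$ and negate the other $x_j$. The move at $p_r$ negates $p_r$. It turns $-x_r$ into $p_{r-1}$ if $r\ge1$, and turns $-p_{r+1}$ into $-x_{r+1}$ if $r<m-2$. It fixes the other vectors $-x_j$. So we end with all the $-x_j$.

Now fix $i$. Let $n_j=1$ if $j\equiv i\pmod h$, and $n_j=0$ otherwise. Then $\langle y_i,x_j\rangle=n_j-n_{j-1}$, and no two consecutive $n_j$ equal $1$. Inductively, the move at $x_j$ adds $n_jx_j$ to $y_i$, so the first $m-1$ moves produce $y_i+u_i-n_0x_0$. We have
$$\langle y_i+u_i,x_j\rangle=n_j-n_{j+1}.$$
Hence the pairing of $y_i+u_i-n_0x_0$ with $p_r$ is $-n_{r+1}$ for $r\ge1$, and $n_0-n_1$ for $r=0$. Only the last move can change this vector, and it adds $n_0x_0$.

The displayed formula gives the required pairings with the vectors $-x_{j-1}$. It also gives
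$$\langle y_i+u_i,y_j+u_j\rangle=2(n_j-n_{j+1})+\langle u_i,y_j\rangle=0.$$

(D) The moves negate the $y_j$ and replace $x_i$ by $x_i'=x_i+y_{i-1}$. By (3), $\langle x_i',x_j'\rangle$ is $\pm1$ for $j=i\pm d$ and is zero otherwise. The stated reindexing therefore restores (3). ∎

Applying Lemma 2 four times, in two ways, gives these bases.

| Stage | U, D, U, D | D, U, D, U |
|---|---|---|
| 1 | $(-x_{i-1};\ y_i+u_i)$ | $(x_{di}+y_{-i-1};\ -y_{-i-1})$ |
| 2 | $(x_{d(i+1)}+y_{-i-1};\ -y_{-i-1}-u_{-i-1})$ | $(-x_{d(i-1)}-y_{-i};\ y_{-i-1}+u_{-i})$ |
| 3 | $(-x_{di}-y_{-i};\ y_{-i-1})$ | $(x_{i+1};\ -y_i-u_{i+1})$ |
| 4 | $(-x_i;\ -y_i)$ | $(-x_i;\ -y_i)$ |

Both sequences are maximal green, and their products are the two sides of (4). This proves (4).

Next we compute the radical of $\Lambda_g\otimes\mathbb R$. A vector $\sum a_ix_i+\sum c_jy_j$ lies in it exactly when $a_i+a_{i+h}$ is constant and $a_{i-1}-a_{i+1}+c_i-c_{i-1}=0$ for all $i$. Adding the equations for $i$ and $i+h$ shows that $c_i$ is constant. Then $a_{i-1}=a_{i+1}$, and since $h$ is even, $a_i$ is constant. So the radical is spanned by
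$$\delta=\sum_{i\in\mathbb Z/m}x_i,\qquad\varepsilon=\sum_{j\in\mathbb Z/h}y_j.$$
The form has rank $6g-2$, and $\Omega_g$ has rank $3g-1$.

## 4. Tropical mutations

Let $B$ be a skew-symmetric integer matrix indexed by a set $I$, possibly infinite. Let $\mathbb R^I$ be the space of all functions on $I$, with unit vectors $e_i$. For $k\in I$ define linear maps $M_k^\pm$ by
$$(M_k^\pm\xi)_k=-\xi_k,\qquad(M_k^\pm\xi)_i=\xi_i+[\pm B_{ik}]_+\xi_k\quad(i\ne k).$$
Thus
$$M_k^+\xi-M_k^-\xi=\xi_k\,(B_{ik})_{i\in I}.\tag{5}$$
The mutated matrix is $\mu_kB=M_k^\pm B(M_k^\pm)^T$, with either sign. The *tropical mutation* $\mu_k:\mathbb R^I\to\mathbb R^I$ equals $M_k^\pm$ where $\pm\xi_k\ge0$. Its inverse is the tropical mutation at $k$ for the matrix $\mu_kB$.

For a finite sequence $\mathbf k$ of indices, $\mu_{\mathbf k}$ denotes the composite, each step using the current matrix. It commutes with restriction to any subset of $I$ containing $\mathbf k$, and it fixes $e_i$ if $i$ does not occur in $\mathbf k$. Its *g-vectors* are $\mathbf g_i=\mu_{\mathbf k}^{-1}(e_i)$. For finite $I$, its *chamber* is $\mu_{\mathbf k}^{-1}(\mathbb R^I_{\ge0})$.

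We use the following result. It combines the sign-coherence and the transformation rule for g-vectors, both proved in [DWZ, Theorem 1.7].

**Sign-coherence.** *For finite $I$ and any $B$ and $\mathbf k$, the vectors $\mu_{\mathbf k}(e_i)$, $i\in I$, lie in one closed coordinate orthant.*

By induction, on the positive orthant any sequence of mutations agrees with a single product of matrices $M^\pm$. So a chamber is the simplicial cone spanned by its g-vectors. Also, any $\mu_{\mathbf l}$ maps any chamber into a coordinate orthant, because $\mu_{\mathbf l}\mu_{\mathbf k}^{-1}$ is a sequence of mutations.

Part (c) of the next lemma is due to Cao and Li [CL]. A similar inductive proof appears in [AY].

**Lemma 3.** *For any $I$, the g-vectors of a sequence $\mathbf k$ have the following properties.*

*(a) For each $l$, the coordinates $(\mathbf g_i)_l$, $i\in I$, are all $\ge0$ or all $\le0$.*

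*(b) $B_{ll'}=\sum_{i,j}(\mathbf g_i)_l\,(\mu_{\mathbf k}B)_{ij}\,(\mathbf g_j)_{l'}$, and this sum is finite.*

*(c) For finite $Q\subset I$, all the restrictions $\mathbf g_i|_Q$ lie in one chamber of $B|_Q$.*

*Proof.* By restriction we may assume that $I$ is finite. Parts (a) and (b) follow from the preceding remarks.

For (c), let $\rho$ be restriction to $Q$ and let $C$ be a chamber of $B$. If $\rho(C)$ meets the interior of a chamber $\mu_{\mathbf l}^{-1}(\mathbb R^Q_{\ge0})$ of $B|_Q$, then it is contained in that chamber, since $\mu_{\mathbf l}(C)$ lies in an orthant.

Now induct on the length of $\mathbf k$. Suppose $\rho(C)\subset\bar C$ for a chamber $\bar C$, and let $C'$ be obtained from $C$ by one more mutation. The common facet of $C$ and $C'$ projects to a convex cone of dimension at least $|Q|-1$ in $\bar C$. This cone contains a point interior to $\bar C$ or to one of its facets. The chamber $\bar C$ and its neighbour across that facet cover a neighbourhood of the point. The full-dimensional convex cone $\rho(C')$ contains the point, so it meets the interior of one of these chambers and is contained in it. ∎

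From now on, $Q$ indexes the basis $x_i,y_j$ of $\Lambda_g$, and $B_Q$ is its Gram matrix. Identify $\mathbb R^Q$ with $\operatorname{Hom}(\Lambda_g,\mathbb R)$ and put
$$\pi(\xi)=(\xi(\delta),\xi(\varepsilon))\in\mathbb R^2.$$

**Lemma 4.**

*(a) Let $(\beta_i)$ be the basis obtained by moves along any sequence $\mathbf k$ in $Q$. If $\kappa=\sum\kappa_i\beta_i$ lies in the radical, then $\xi(\kappa)=\sum_i\kappa_i(\mu_{\mathbf k}\xi)_i$ for all $\xi$.*

*(b) If $\xi\ne0$ lies in a chamber of $B_Q$, then $\pi(\xi)\ne0$.*

*Proof.* (a) A move multiplies the column of basis vectors by $M_k^+$, so it mutates the Gram matrix. Applying $M_k^+$ to the coordinates at the same time preserves the sum. By (5), applying $M_k^-$ instead changes the coordinates by a multiple of a column of the new Gram matrix. That column is orthogonal to the new coefficient vector of $\kappa$.

(b) By (a), it suffices to find a strictly positive vector in the kernel of each $\mu_{\mathbf k}B_Q$.

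Glue opposite sides of a $4g$-gon and join its centre to its corners. This triangulates a closed surface of genus $g$ with two punctures. The triangles have sides $x_i,x_{i+1},y_i$, and the signed adjacency matrix is $B_Q$. By [FST, §§4, 9], every matrix mutation-equivalent to $B_Q$ is the signed adjacency matrix of an ideal triangulation of the same surface.

We recall its definition. Let $f$ send the inner arc of each self-folded triangle to the enclosing loop, and fix all other arcs. Each triangle that is not self-folded contributes $+1$ to the entry $(i,j)$ when $f(j)$ follows $f(i)$ among its sides, and $-1$ when $f(j)$ precedes $f(i)$.

Give weight $\frac12$ to both arcs of each self-folded triangle, and weight $1$ to all other arcs. The surface has no boundary, so each side of each contributing triangle has an $f$-fibre of total weight $1$. Every contribution therefore annihilates the weight vector. ∎

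## 5. One quiver for all identities

Let $\Lambda$ be nondegenerate. Let $\mathcal P$ be the set of classical monomials $cz^\alpha$ with $\alpha$ primitive, and let $\Gamma$ be the group generated by the $S_a$, $a\in\mathcal P$. In this section $a,b\in\mathcal P$ have exponents $\alpha,\beta$.

Put $I=\mathcal P\times\mathbb Z_{\ge1}$. For $i=(a,j)$ put $\alpha_i=\alpha$, and define $B_{ii'}=\langle\alpha_i,\alpha_{i'}\rangle$. For $a\in\mathcal P$ define a permutation $\sigma_a$ of $I$ by
$$(a,1)\mapsto(a^{-1},1),\qquad(a,j+1)\mapsto(a,j),\qquad(a^{-1},j)\mapsto(a^{-1},j+1),$$
$$(b,j)\mapsto(b',j),\quad\text{where } b'=b\,a^{[\langle\beta,\alpha\rangle]_+}\text{ and } b\ne a^{\pm1}.$$
It acts on $\mathbb R^I$ by permuting coordinates, with $e_i\mapsto e_{\sigma_ai}$.

Put $k=(a,1)$. Then $\alpha_{\sigma_ak}=-\alpha_k$, and $\alpha_{\sigma_ai}=\alpha_i+[B_{ik}]_+\alpha_k$ for $i\ne k$. So $\sigma_a$ relabels $\mu_kB$ as $B$. Define
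$$T_a=\sigma_a\circ\mu_{(a,1)}:\mathbb R^I\to\mathbb R^I.$$
For a word $w$ in the $S_a^{\pm1}$, let $T_w$ be the same word in the $T_a^{\pm1}$. Moving the relabellings to the right gives
$$T_w=\mu_{\mathbf k}^{-1}\circ\sigma,\tag{6}$$
where $\sigma$ relabels $B$ as $\mu_{\mathbf k}B$. So Lemma 3 applies to the vectors $T_w(e_i)$, with $B$ in place of $\mu_{\mathbf k}B$ in part (b).

**Proposition 5.** *The vectors $\mathbf g_i(\phi):=T_w(e_i)$ depend only on the element $\phi\in\Gamma$ represented by $w$.*

*Proof.* **Step 1: valuations.** For $j\in\mathbb Z$ put $v_{a,j}=\operatorname{ord}_{1+a}\circ S_a^j$. Grade $\mathbb C[\Lambda]$ by $\deg z^\lambda=\langle\lambda,\alpha\rangle$. The irreducible element $1+a$ has degree zero. So for $f$ with homogeneous components $f_n$,
$$v_{a,j}(f)=\min_n\big(\operatorname{ord}_{1+a}f_n+jn\big).\tag{7}$$
It follows that $v_{a,-j}=v_{a^{-1},j}$ and
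$$v_{a,j}(z^\lambda)=j\langle\lambda,\alpha\rangle,\qquad v_{a,j}(1+a)=1,\qquad v_{b,j}(1+a)=-j[\langle\beta,\alpha\rangle]_+.\tag{8}$$
The last formula is for $b\ne a^{\pm1}$ and $j\ge0$.

By (8) and nondegeneracy, the valuations $v_{a,j}$ with $(a,j)\in I$ are distinct, and none comes from a prime divisor of the torus $\operatorname{Spec}\mathbb C[\Lambda]$. Let $\mathcal V$ consist of these valuations and those of the prime divisors of the torus.

**Step 2: $\Gamma$ permutes $\mathcal V$.** The action is $\phi v=v\circ\phi^{-1}$. The map $S_a$ is an automorphism of $A_a=\mathbb C[\Lambda][(1+a)^{-1}]$, so it permutes the prime divisors other than $1+a$. By definition $S_av_{a,j}=v_{a,j-1}$ for all $j\in\mathbb Z$. It remains to show that
$$S_av_{b,j}=v_{b',j}\qquad(b\ne a^{\pm1},\ j\ge1).$$

Suppose first that $\langle\beta,\alpha\rangle\le0$, and put $v=v_{b,j}$. Then $v(1+a)=0$, so $S_a^{\pm1}$ preserves the valuation of every monomial. Moreover
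$$S_a^{\pm1}(1+b)=(1+b)+b\big((1+a)^{\pm\langle\beta,\alpha\rangle}-1\big)$$
has valuation at least $1$, because either $\langle\beta,\alpha\rangle=0$ or $v(a)\ge1$. Formula (7) for $b$ now gives $v(S_a^{\pm1}f)\ge v(f)$ on $\mathbb C[\Lambda]$, and hence on $A_a$. Using both signs gives $S_av=v$, as required.

If $\langle\beta,\alpha\rangle>0$, the first case shows that $S_{a^{-1}}$ fixes $v_{b,j}$. The product $S_aS_{a^{-1}}$ is the monomial map $z^\lambda\mapsto z^\lambda a^{\langle\lambda,\alpha\rangle}$. It preserves the form and sends $b$ to $b'$, so it sends $v_{b,j}$ to $v_{b',j}$.

**Step 3: divisor classes.** A *divisor* is a function $Z:\mathcal V\to\mathbb R$ that vanishes on all but finitely many prime divisors of the torus. Let $\mathrm{Cl}$ be the space of divisors modulo the real span of the divisors $\operatorname{div}f:v\mapsto v(f)$. By Step 2, $\Gamma$ acts linearly on $\mathrm{Cl}$.

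Since $\mathbb C[\Lambda]$ is factorial, every class has a representative $Z$ vanishing on all prime divisors of the torus. It is unique modulo the span of the $\operatorname{div}z^\lambda$. Use the coordinates
$$\xi_{(a,j)}=Z(v_{a,j})-Z(v_{a,j-1}).$$
They identify $\mathrm{Cl}$ with $\mathbb R^I/\mathcal N$, where
$$\mathcal N=\{(\langle\lambda,\alpha_i\rangle)_{i\in I}:\lambda\in\Lambda\otimes\mathbb R\}.$$

Put $k=(a,1)$. The class of $S_aZ$ has the representative $S_aZ-\xi_k\operatorname{div}(1+a)$, which again vanishes on the torus. By Step 2 and (8), its coordinates are
$$\xi'_{(a^{-1},1)}=-\xi_k,\qquad\xi'_{(a,j)}=\xi_{(a,j+1)},\qquad\xi'_{(a^{-1},j+1)}=\xi_{(a^{-1},j)},$$
$$\xi'_{(b',j)}=\xi_{(b,j)}+[\langle\beta,\alpha\rangle]_+\xi_k.$$
That is, $\xi'=\sigma_aM_k^+\xi$. By (5), this differs from $T_a\xi$ by an element of $\mathcal N$, since $B_{ik}=\langle\alpha_{\sigma_ai},\alpha\rangle$. So each $T_w$ induces on $\mathbb R^I/\mathcal N$ the action of the element of $\Gamma$ represented by $w$.

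**Step 4: removing the ambiguity.** Suppose $w$ represents $1$. Then $T_we_i-e_i\in\mathcal N$ for all $i$. A nonzero element of $\mathcal N$ has infinitely many negative coordinates.

By (6), $T_we_l$ is a unit vector for all but finitely many $l$. For these $l$ we must have $T_we_l=e_l$. By Lemma 3(a), every $T_we_i$ is then nonnegative at all these coordinates $l$. So $T_we_i-e_i$ has only finitely many negative coordinates, and it is zero.

Finally, if $w_1$ and $w_2$ represent the same element, then $T_{w_2}e_i=T_{w_1}T_{w_1^{-1}w_2}e_i=T_{w_1}e_i$. ∎

## 6. Proof of Theorem A

Regard $Q$ as the subset $\{(z^{x_i},1),(z^{y_j},1)\}$ of $I$, so that $B|_Q=B_Q$. For $\phi\in\Gamma$, let $P(\phi)\subset\mathbb R^2$ be the convex hull of the points $\pi(\mathbf g_i(\phi)|_Q)$, taken over those $i$ with $\mathbf g_i(\phi)|_Q\ne0$. By Lemmas 3(c) and 4(b),
$$0\notin P(\phi).$$

**Lemma 6.** *Let $L\subset\Lambda$ be a subgroup on which the form has rank less than $6g-2$. Let $\Gamma_L$ be generated by the $S_a$, $a\in\mathcal P$, with exponent in $L$. For every $\phi\in\Gamma$, the sets $P(\psi)$ with $\psi\in\phi\Gamma_L$ have a common point.*

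*Proof.* By Lemma 3(b), $B_Q$ is the Gram matrix of the vectors $\sum_i\mathbf g_i(\phi)_l\,\alpha_i$, $l\in Q$. Since $B_Q$ has rank $6g-2$, these vectors do not all lie in $L$. So $\mathbf g_i(\phi)|_Q\ne0$ for some $i$ with $\alpha_i\notin L$.

For $i\ne(a,1)$ we have $T_ae_i=e_{\sigma_ai}$, so $\mathbf g_i(\psi S_a)=\mathbf g_{\sigma_ai}(\psi)$. If $a$ has exponent in $L$, then $\sigma_a$ permutes the indices with $\alpha_i\notin L$, and $(a,1)$ is not among them. Hence the set $\{\mathbf g_i(\psi):\alpha_i\notin L\}$ is the same for all $\psi\in\phi\Gamma_L$. ∎

**The winding number.** Lemma 6 with $L=\mathbb Z\alpha$ shows that $P(\phi)\cap P(\phi S_a)\ne\emptyset$. Map the Cayley graph of $\Gamma$ to $\mathbb R^2\setminus\{0\}$ as follows. Send each vertex $\phi$ to a point of $P(\phi)$. Send each edge to a path of two segments through a point of the corresponding intersection.

Let $W(R)$ be the winding number about $0$ of the loop spelled by a relation $R$. It is additive in $R$, and $W(wRw^{-1})$ is the winding number of the loop $R$ started at the vertex $w$.

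The winding number of a loop $\phi_0,\dots,\phi_l=\phi_0$ can be computed from any closed polygon whose successive vertices lie in the sets $P(\phi_{t-1})\cap P(\phi_t)$. Indeed, by convexity, straight-line homotopies between the choices avoid $0$. So by Lemma 6, $W$ vanishes on all conjugates of relations among the generators of any $\Gamma_L$.

**The octagon has winding number one.** Let $\eta_1,\eta_2,\dots$ be either green sequence of Section 3, and put $\phi_t=S_{\eta_1}^{-1}\cdots S_{\eta_t}^{-1}$. The loop $\Omega_g$ goes out through the vertices $\phi_t$ of the first sequence and returns through those of the second.

On the labels $(z^{\beta_i},1)$ of a basis of $\Lambda_g$, the permutation $\sigma_{z^{\beta_k}}$ performs exactly the move at $\beta_k$. Hence the vectors $\mathbf g_i(\phi_t)|_Q$ include the g-vectors of $B_Q$ for the first $t$ moves. By Lemma 4(a), $\pi$ sends the g-vector belonging to a current basis vector $\beta_i$ to the pair of coefficients of $\beta_i$ in $\delta$ and $\varepsilon$.

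For a standard basis, the sums $\delta'$ and $\varepsilon'$ of its $x$-vectors and its $y$-vectors span the radical. So this pair has one value $\mathsf x$ on all the $x$-vectors and one value $\mathsf y$ on all the $y$-vectors. Initially $\mathsf x=(1,0)$ and $\mathsf y=(0,1)$. Lemma 2 gives the following rules.

- A block U sends $(\delta',\varepsilon')$ to $(-\delta',\delta'+\varepsilon')$, and hence $(\mathsf x,\mathsf y)$ to $(\mathsf y-\mathsf x,\mathsf y)$. No $y$-index is mutated, so $\mathsf y\in P(\phi_t)$ throughout the block.
- A block D sends $(\delta',\varepsilon')$ to $(\delta'+2\varepsilon',-\varepsilon')$, and hence $(\mathsf x,\mathsf y)$ to $(\mathsf x,2\mathsf x-\mathsf y)$. No $x$-index is mutated, so $\mathsf x\in P(\phi_t)$ throughout the block.

The eight blocks of $\Omega_g$ therefore give the polygon
$$(0,1),\ (-1,1),\ (-2,1),\ (-1,0),\ (0,-1),\ (1,-1),\ (2,-1),\ (1,0).$$
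It goes once around the origin, so $W(\Omega_g)=1$.

**Conclusion.** Suppose that $\Omega_g^n$ is a product of conjugates of identities of rank less than $3g-1$. Apply Lemma 1 to the finitely many monomials involved.

If a resulting classical monomial $a$ has exponent $r\alpha$, with $\alpha$ primitive and $r\ge1$, factor $1+a=\prod_{t=1}^r(1+c_tz^\alpha)$. Then $S_a=\prod_tS_{c_tz^\alpha}^{\,r}$. Make this substitution throughout. It does not change the rational span of the exponents of any identity, and it leaves $\Omega_g$ unchanged.

Thus $\Omega_g^n$ is a product of conjugates of relations in groups $\Gamma_L$ as in Lemma 6. Applying $W$ gives $n=0$. ∎

## 7. Proof of Theorem B

Let $\tau_\gamma(\lambda)=\lambda+\langle\lambda,\gamma\rangle\gamma$. By (2), $E(\gamma)E(-\gamma)$ acts as $Y_\lambda\mapsto Y_{\tau_\gamma\lambda}$. In particular, $b_n$ acts through $\tau_{\gamma_n}$.

### Two sites

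Blanc's theorem [B, Theorem 2] says that the birational maps
$$\mathsf I=(1/y,\,x),\qquad\mathsf C=(y/x,\,1/x),\qquad\mathsf P=(y,\,(1+y)/x)$$
generate a group $H$ with defining relations
$$\mathsf I^4=\mathsf C^3=[\mathsf C,\mathsf I^2]=\mathsf P^5=1,\qquad\mathsf{PCP}=\mathsf I.$$

Put $(r_0,r_1,r_2,r_3)=(s_1^+,s_2^+,s_1^-,s_2^-)$, with indices modulo $4$. The relations of $G_2$ are
$$r_ir_{i+2}=r_{i+2}r_i,\qquad r_ir_{i+1}r_{i-1}r_i=r_{i+1}r_ir_{i-1}.$$
Let $\Delta=b_1b_2b_1=b_2b_1b_2$. For every $i$,
$$\Delta=r_{i+2}(r_ir_{i+1}r_{i-1}r_i)r_{i+2}=r_{i+2}r_{i+1}r_ir_{i-1}r_{i-2}.$$
Hence $\Delta r_i=r_{i+1}\Delta$. So $\Delta^4$ is central, and $\Delta^2$ commutes with $b_1$ and $b_2$. We also obtain
$$(r_0^{-1}\Delta)^5=\Delta^4,\qquad(\Delta b_1)^3=\Delta^4,\qquad(r_0^{-1}\Delta)(\Delta b_1)(r_0^{-1}\Delta)=\Delta^3.$$
Thus $\mathsf I\mapsto\Delta^{-1}$, $\mathsf C\mapsto\Delta b_1$, $\mathsf P\mapsto r_0^{-1}\Delta$ defines a surjection $H\to G_2/\langle\Delta^4\rangle$.

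The element $\Delta$ acts by $\gamma_1\mapsto\gamma_2\mapsto-\gamma_1$, so $\Delta^4=1$ in $\mathcal G_2$. Put $x=z^{\gamma_1}$ and $y=z^{-\gamma_2}$. The classical limits of $\Delta^{-1}$, $\Delta b_1$ and $r_0^{-1}\Delta$ are the inverses of the pullbacks by $\mathsf I$, $\mathsf C$ and $\mathsf P$. By Lemma 1 we get surjections
$$H\to G_2/\langle\Delta^4\rangle\to\mathcal G_2\to H$$
whose composite is the identity. All three are therefore isomorphisms. This proves (a).

### Three or more sites

Put $\beta_k=\gamma_2+k(\gamma_1+\gamma_3)=(\tau_{\gamma_3}\tau_{\gamma_1}^{-1})^k\gamma_2$. The word $R_k$ acts as the commutator of $E(\gamma_2)$ and $E(\beta_k)$. Since $\langle\gamma_2,\beta_k\rangle=0$, it is an identity.

Let $F$ be the free group on the symbols $E(\gamma)$ with $\gamma$ primitive. For each $k$ we construct a right action of $F$ in which $R_k$ acts nontrivially. We then show that any fixed relation among the $S_\gamma$ acts trivially for all large $k$. By Lemma 1, this proves (b).

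**The action.** The sublattice $L=\mathbb Z\gamma_2+\mathbb Z(\gamma_1+\gamma_3)$ is isotropic and saturated. Choose a homomorphism $p_0:\Lambda\to\mathbb R$ with kernel $L$. An isometry $A$ of $\Lambda$ acts on the right on triples by
$$(p,\alpha,\beta)\mapsto(p\circ A,\ A^{-1}\alpha,\ A^{-1}\beta).$$
Let $\mathcal T_k$ be the orbit of $(p_0,\gamma_2,\beta_k)$. For each triple in it:

- $\ker p$ is isotropic;
- $\alpha$ and $\beta$ are primitive and lie outside the radical;
- $\mathbb Z\alpha+\mathbb Z\beta$ has index $k$ in its saturation, which is $\ker p$.

Let $F(X,X')$ be a free group of rank two. Let $E(\gamma)$ act on $\mathcal T_k\times F(X,X')$ as follows.

- If $p(\gamma)>0$, do nothing.
- If $p(\gamma)<0$, apply $\tau_\gamma$ to the triple.
- If $p(\gamma)=0$, keep the triple. Multiply the last coordinate on the right by $X^{\pm1}$ if $\gamma=\pm\alpha$, by $X'^{\pm1}$ if $\gamma=\pm\beta$, and by $1$ otherwise.

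This is a bijection, since $p(\gamma)$ is preserved. In every case $E(\gamma)E(-\gamma)$ acts as $\tau_\gamma$ on the triple and fixes the last coordinate. Therefore, at the triple $(p_0,\gamma_2,\beta_k)$, the word $R_k$ multiplies the last coordinate by $[X,X']\ne1$.

**A fixed relation acts trivially for large $k$.** The maps $S_\gamma^{\pm1}$ are subtraction-free. Tropicalizing them gives a right action of the group they generate on $\operatorname{Hom}(\Lambda,\mathbb R)$:
$$p\cdot S_\gamma^{\pm1}=p\pm\min(0,p(\gamma))\,\langle\,\cdot\,,\gamma\rangle.$$

Let $R=\prod_{t=1}^lE(\eta_t)^{\epsilon_t}$, with $\epsilon_t=\pm1$, give a relation among the $S_\gamma$. Follow a triple $(p,\alpha,\beta)$ along $R$. Let $A_t$ be the product of the transvections applied before step $t$, and let $A$ be the final product. Put $\theta_t=A_t\eta_t$, and call $t$ *critical* if $p(\theta_t)=0$.

For all $p'$ sufficiently near $p$, induction along the word gives
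$$p'\cdot R=\Big(p'+\sum_{t\text{ critical}}\epsilon_t\min(0,p'(\theta_t))\,\langle\,\cdot\,,\theta_t\rangle\Big)\circ A.$$
Indeed, a noncritical step acts near $p$ by the same linear map as at $p$. The critical terms do not affect one another, because $\ker p$ is isotropic. Since $p'\cdot R=p'$, we get
$$p'\circ A^{-1}-p'=\sum_{t\text{ critical}}\epsilon_t\min(0,p'(\theta_t))\,\langle\,\cdot\,,\theta_t\rangle.\tag{9}$$

Taking $p'=p$ shows that $p\circ A=p$. Evaluating (9) on $\ker p$ shows that $A$ fixes $\ker p$ pointwise. So the triple returns to itself.

The left side of (9) is linear in $p'$, so the right side does not bend along the hyperplane $p'(\alpha)=0$. The $\theta_t$ are primitive and $\langle\,\cdot\,,\alpha\rangle\ne0$, so
$$\sum_{\theta_t=\alpha}\epsilon_t=\sum_{\theta_t=-\alpha}\epsilon_t.$$
Thus the word multiplying the last coordinate has exponent sum zero in $X$. The same holds for $X'$.

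Each $A_t$ is a subproduct of $\tau_{\eta_1}^{\epsilon_1}\cdots\tau_{\eta_l}^{\epsilon_l}$. So all the $\theta_t$ lie in a finite set depending only on $R$. Only finitely many indices $k$ arise from pairs of vectors in this set. For every other $k$, the letters $X$ and $X'$ cannot both occur, and the multiplying word is trivial. This proves (b). ∎

**Remark.** The proof of (b) works in any lattice that has the chain $\gamma_1,\gamma_2,\gamma_3$ as part of a basis, and it treats classical relations directly. The group $\mathrm{Sp}_{2n}(\mathbb Z)$ is transitive on primitive vectors and is generated by finitely many transvections $S_\gamma S_{-\gamma}$ with $\gamma$ primitive. So for $n\ge2$, the group of birational maps generated by $\mathrm{Sp}_{2n}(\mathbb Z)$ and one such $S_\gamma$ is finitely generated but not finitely presented. For $n=1$ it is Blanc's finitely presented group $H$.

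## References

- [AY] R. Akagi, T. Yurikusa, *Finiteness and completeness of g-fans for real-weighted quivers*, arXiv:2611.31946.
- [B] J. Blanc, *Symplectic birational transformations of the plane*, Osaka J. Math. 50 (2013); arXiv:1012.0706.
- [CL] P. Cao, F. Li, *The enough g-pairs property and denominator vectors of cluster algebras*, arXiv:1803.05281.
- [DWZ] H. Derksen, J. Weyman, A. Zelevinsky, *Quivers with potentials and their representations II: applications to cluster algebras*, J. Amer. Math. Soc. 23 (2010).
- [FK] L. Faddeev, R. Kashaev, *Quantum dilogarithm*, Modern Phys. Lett. A9 (1994) 427.
- [FST] S. Fomin, M. Shapiro, D. Thurston, *Cluster algebras and triangulated surfaces. Part I: Cluster complexes*, Acta Math. 201 (2008).
- [FV] L. Faddeev, A. Yu. Volkov, *Abelian current algebra and the Virasoro algebra on the lattice*, Phys. Lett. B315 (1993) 311.
- [GHK] M. Gross, P. Hacking, S. Keel, *Birational geometry of cluster algebras*, Algebraic Geometry 2 (2015).
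- [K1] B. Keller, *On cluster theory and quantum dilogarithm identities*, in Representations of Algebras and Related Topics, EMS, 2011.
- [K2] B. Keller, with an appendix by L. Demonet, *A survey on maximal green sequences*, arXiv:1904.09247.
- [KW] A. Keating, A. Ward, *A universal mirror to $(\mathbb P^2,\Omega)$ as a birational object*, arXiv:2408.03764.
- [KY] H. K. Kim, M. Yamazaki, *Comments on exchange graphs in cluster algebras*, arXiv:1612.00145.
- [N] T. Nakanishi, *Dilogarithm identities in cluster scattering diagrams*, arXiv:2111.09555.
- [U] A. Usnich, *Symplectic automorphisms of $\mathbb{CP}^2$ and the Thompson group T*, arXiv:math/0611604.
- [V] A. Yu. Volkov, *Beyond the 'pentagon identity'*, arXiv:q-alg/9603003.
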